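\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\LL}{\mathcal L}
\newcommand{\VE}{\ensuremath{\mathsf{VE}}}
\newcommand{\wdt}{\mathsf{wd}}
\newcommand{\dm}{\mathsf{dim}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\In}{\ \mathtt{in}\ }
\newcommand{\Let}[2]{\mathtt{let}\ #1=#2\In}
\newcommand{\lin}{\multimap}

\begin{document}

\title{Variable Elimination as Rewriting\\ at Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ehrhard, Faggian and Pagani showed that Variable Elimination (\VE) can be carried out by rewriting terms of a linear $\lambda$-calculus. We determine how cheaply a rewritten term can be interpreted. Given an elimination order of width $w$, we produce a term in which every factor of \VE{} is the denotation of a subterm. Each matrix met in its inductive interpretation has at most $2^{w+1}$ non-zero entries and at most $2^{3(w+1)}$ entries in all, and its types have alternation depth at most $\lfloor (w-1)/2\rfloor$. All three bounds are optimal. With the best order, the first is exact for every network. The second is tight up to a constant factor in the worst case. Lowering the third by one forces exponential cost on some networks of treewidth at most $w$. The first two bounds extend to the full linear $\lambda$-calculus, with constants and results of arbitrary type.

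\keywords{Linear Logic \and Lambda Calculus \and Bayesian Inference \and Treewidth \and Denotational Semantics}
\end{abstract}

\section{Introduction}

Exact inference for a discrete probabilistic program is the computation of its denotation. The denotation is defined by induction on the syntax, so its definition is already an inference algorithm, whose cost depends on how the program is written. For Bayesian networks the benchmark is Variable Elimination (\VE) \cite{ZP,Darwiche}. An elimination order of width $w$ yields factors with at most $2^{w+1}$ entries, and the best $w$ is the treewidth of the network. One would like a program transformation after which the plain inductive interpretation meets this benchmark.

Koller et al.~\cite{KMP} obtained one fixed elimination order by transforming terms. Ehrhard, Faggian and Pagani \cite{EFP} obtained every order, in a calculus $\LL$ with linear arrows. Their main theorem (Th.~1 and Cor.~1 there) says that rewriting commutes with \VE{} when a let-term is read as a set of factors. They bound the number of rewriting steps and the size of the result, but not the matrices denoted by its subterms. They also observe that the types of the factors form a hierarchy, and they propose to carry the technique over to larger fragments of the $\lambda$-calculus.

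In this paper we strengthen their theorem with bounds on the cost of interpreting the rewritten term, and we prove these bounds optimal. It follows that the hierarchy of types is strict at every level. We also extend the cost bounds to all linear $\lambda$-terms. We first describe the quantities involved.

\paragraph{Factorising inference, with alternating types.}
Take the network consisting of the path
\[
a_1\to\dots\to a_n\to b_n\to\dots\to b_1\to c_1\to\dots\to c_n
\]
and the edges $a_j\to b_j\to c_j$. It has three rows and treewidth $3$. Eliminating it column by column gives factors over $a_j,b_{j+1},c_j$. As a program, such a factor returns $a_j$, waits for $b_{j+1}$, and then returns $c_j$. It is the denotation of a term $e_j:\Bool\otimes(\Bool\lin\Bool)$, and for an inner column $e_{j+1}$ is
\[
\begin{array}{l}
\Let{(a,f)}{e_j}\Let{a'}{A\,a}\\
\quad\bigl(a',\ \lambda b''.\ \Let{b'}{B(a',b'')}\Let{c}{f\,b'}C(b',c)\bigr).
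\end{array}
\]
With more rows, inputs and outputs alternate more often. The \emph{depth} of a type counts how often an input is followed by an output.

\paragraph{Factorising inference, with small matrices.}
The subterm $f\,b'$ above denotes a matrix with $16$ entries, of which only $4$ are non-zero. Thus the cost depends on whether zeros are stored. The \emph{width} of a term is the logarithm of the largest number of non-zero values computed at a subterm. Its \emph{dimension} is the logarithm of the size of the largest matrix. Our results for networks of treewidth $w$ are as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & achieved, all at once & lower bound\\ \hline
width & $w+1$ & $w+1$, for every network\\
dimension & $3w+3$ & $3w-15$, for some networks\\
depth & $\lfloor (w-1)/2\rfloor$ & less depth forces unbounded width, for some networks
\end{tabular}
\end{center}
The lower bounds are not tied to a rewriting system. They hold for every term that has the same denotation as the network under all choices of its matrices, the bound on depth being for terms of $\LL$.

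\paragraph{Contents of the paper.}
Sect.~\ref{s:calc} introduces the calculus and the cost measures. Sect.~\ref{s:rew} gives the rewriting strategy and the upper bounds (Th.~\ref{th:main}). Sect.~\ref{s:low} gives the three lower bounds (Th.~\ref{th:width}--\ref{th:depth}). Sect.~\ref{s:full} treats arbitrary linear terms (Th.~\ref{th:full}). The proofs are in the Appendix.

\subsection*{Related work}

The closest work is \cite{EFP}. We take from it the calculus $\LL$, the rewriting rules up to small changes, and the idea of breaking dependency cycles with linear arrows.

-- \emph{Factorising graphs.} Bayesian proof-nets can be factorised so that interpreting them costs about as much as message passing \cite{EFPnets,DEEF}; see also \cite{EFP23,FPV} for cost-aware semantics. Our upper bound on width is a counterpart of these results for $\lambda$-terms and their ordinary matrix semantics. Peterseim and Lopuha\"a-Zwakenberg \cite{PL} turn string diagrams of treewidth $w$ into terms of dimension $O(w)$, in hypergraph categories, where wires can be bent freely. Monoidal width \cite{DS} is a related measure. The proof of Th.~\ref{th:width} adapts the standard passage from contraction trees to tree decompositions \cite{MS}.

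-- \emph{Alternating types.} The types of $\LL$ are classical versions of combs \cite{CDP}. Bernemann et al.~\cite{BCHK} compare elimination width with the width of first-order terms, and we claim no novelty for the fact that first-order terms can be wasteful. Th.~\ref{th:depth} locates the exact threshold at every depth. It is analogous to the fan-out hierarchy of multiple context-free grammars \cite{SMFK}.

-- \emph{Splitting a term.} The construction behind Th.~\ref{th:full} is a form of proof-relevant interpolation \cite{Cubric,Saurin}. It borrows projections and forwarders from session types \cite{CMS}. The additional requirement here is that each shared Boolean crosses each interface only once.

\section{The Calculi $\Lambda$ and $\LL$}\label{s:calc}

\subsection{Syntax}
The types, patterns and terms of $\Lambda$ are
\begin{align*}
A&::=\Bool\mid 1\mid A\otimes A\mid A\lin A,\qquad\qquad p::=v\mid()\mid(p,p),\\
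e&::=v\mid()\mid(e,e)\mid\lambda p.e\mid h\,p\mid\Let pe e .
\end{align*}
A type is \emph{positive} if it contains no arrow. Each variable $v$ has a positive or an arrow type, and $h$ is a variable or a constant $K$ of arrow type. The variables of a pattern are distinct. Typing is as usual: positive variables are used freely, and arrow variables exactly once. If $e$ is not a pattern, $h\,e$ abbreviates $\Let pe h\,p$. We write $(D\In e)$ for the nested lets given by a list $D$ of definitions $p=e'$.

In the fragment $\LL$, constants map positive types to positive types, and all types belong to the grammar $T::=P\mid P\lin T\mid P\otimes T$, with $P$ positive. This is the calculus of \cite{EFP} with a unit type added.

The \emph{leaves} of a type are its occurrences of $\Bool$. The \emph{word} of a type of $\LL$ lists its leaves from left to right, writing $-$ for a leaf in the argument of an arrow and $+$ otherwise. Its \emph{depth} is the number of occurrences of the subword ${-}{+}$ in consecutive positions. This counts the alternations of $\&$ over $\oplus$ in the hierarchy of \cite{EFP}. We write $\dep(e)$ for the largest depth of the type of a subterm of $e$.

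\begin{definition}[Flat program]
A \emph{flat program} is a closed term
\[
\ell=(\vec x_1=K_1\vec y_1;\ \dots;\ \vec x_n=K_n\vec y_n\In\vec q)
\]
with distinct constants, where $\vec x_i,\vec y_i,\vec q$ are possibly empty patterns of Boolean variables.
\end{definition}
A Bayesian network with a query $\vec q$ is a flat program. Evidence is given by definitions with $\vec x_i=()$.

\subsection{Semantics}
We use the weighted relational model \cite{LMMP}. An \emph{interpretation} gives each constant an arbitrary non-negative matrix. The \emph{ports} of $e$ are the leaves of the types of its free variables and of its own type. Below, $a$ assigns Booleans to the former and $b$ to the latter, and restrictions of $a$ are left implicit:
\begin{gather*}
\Sem v_{a,b}=\delta_{a_v,b},\qquad \Sem{()}=1,\qquad \Sem{(e,e')}_{a,bb'}=\Sem e_{a,b}\Sem{e'}_{a,b'},\\
\Sem{\lambda p.e}_{a,cb}=\Sem e_{ac,b},\qquad \Sem{K\,p}_{a,b}=K_{a_p,b},\qquad \Sem{f\,p}_{a,b}=\delta_{a_f,\,a_pb},\\
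\textstyle\Sem{\Let pe e'}_{a,b}=\sum_c\Sem e_{a,c}\Sem{e'}_{ac,b}.
\end{gather*}
The \emph{indices} of a term are its ports together with, for a let, the leaves of its pattern. Consider the indices of all subterms of $e$ and the leaves of the constants occurring in $e$. Identify two of them when a clause gives them the same Boolean or a $\delta$ equates them. The resulting classes are the \emph{wires} of $e$. An immediate induction gives
\begin{equation}\label{eq:unfold}
\textstyle\Sem e_{a,b}=\sum_\alpha\prod_K K_\alpha ,
\end{equation}
where $K$ ranges over occurrences of constants, and $\alpha$ over the assignments of Booleans to wires that agree with $(a,b)$ on the ports.

\begin{definition}[Dimension and width]
The \emph{dimension} $\dm(e)$ is the largest number of ports of a subterm of $e$. The \emph{width} $\wdt(e)$ is the largest number, over subterms $e'$, of wires of $e'$ that pass through the indices of $e'$.
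\end{definition}
Suppose that $k$ wires of $e'$ pass through its indices. By \eqref{eq:unfold}, the clause for $e'$ has at most $2^k$ non-zero summands over all its entries, and exactly $2^k$ if the constants are strictly positive. So $\Sem e$ is computed by induction in $O(|e|\,2^{\wdt(e)})$ arithmetic operations if zeros are skipped. If zeros are stored, the largest matrix has $2^{\dm(e)}$ entries.

The \emph{terminals} of a term are its ports and the leaves of its constants. The \emph{network} of a closed term is the partition of its terminals into wires. Its \emph{treewidth} is that of the graph on these wires in which two are adjacent if they meet the same constant or both meet ports. For a Bayesian network this is the moral graph, with the query made a clique.

\begin{definition}[Implementation]
A closed term $t'$ \emph{implements} a closed term $t$ of the same type if $\Sem{t'}=\Sem t$ under every interpretation.
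\end{definition}

\begin{lemma}\label{l:net}
If $t'$ implements $t$ and the constants of $t$ are distinct, then $t'$ contains the same constants, each once, and has the same network.
\end{lemma}

Both of our constructions are assembled from \emph{long} terms. In these, every variable has type $\Bool$, $1$ or an arrow type, and the grammar is
\[
c::=x\mid()\mid(c,c)\mid\lambda p.c\mid\Let p{h\,c}c\qquad(x\text{ Boolean}).
\]
Bound variables are taken distinct. The \emph{occurrences} of a Boolean variable are its uses and its binder, where the port of a free variable counts as its binder.

\begin{lemma}[Long terms]\label{l:long}
\begin{enumerate}
\item The wires of a long term correspond to its Boolean variables. The terminals on the wire of $x$ correspond one-to-one to the occurrences of $x$.
\item Suppose that a long term has at most $k$ Boolean variables, each with at most three occurrences. Suppose that in every subterm $\Let p{h\,c}c'$ the leaves of $h$ lie on distinct wires, and no leaf of $p$ lies on the wire of a variable of $c$. Then its width is at most $k$ and its dimension at most $3k$.
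\end{enumerate}
\end{lemma}

\section{Variable Elimination as Let-Term Rewriting}\label{s:rew}

Fix a flat program $\ell$ and an order on its variables outside $\vec q$. \VE{} starts with one factor $K_i$ over $\vec x_i,\vec y_i$ for each definition. For each variable in turn, it multiplies the factors that mention the variable and sums the variable out. At the end it multiplies the remaining factors. The order has \emph{width} $w$ if the largest of these products has $w+1$ variables. The least width of an order is the treewidth \cite{Darwiche}.

We multiply factors two at a time, and attach each summation to the last multiplication before it. Thus a \emph{step} replaces one or two factors by a new one.

\subsection{Let-Term Rewriting}
The following rules apply to any suffix of a let-term:
\begin{align*}
&\text{(swap)}&(p_1=e_1;\,p_2=e_2\In\ell)&\to(p_2=e_2;\,p_1=e_1\In\ell)\\
&\text{(abs)}&(p=e\In\ell)&\to(f=\lambda\vec y.e;\ p=f\,\vec y\In\ell)\\
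&\text{(nest)}&(D;\,p=e\In\ell)&\to\bigl((\vec x,p)=(D\In(\vec x,e))\In\ell\bigr)\\
&\text{(unit)}&\ell&\to(u=()\In\ell).
\end{align*}
In (swap), no variable of $p_1$ is free in $e_2$. In (abs), $\vec y$ is a positive pattern of variables in scope. In (nest), $\vec x$ is a positive pattern of variables bound by $D$, and it includes every variable bound by $D$ that is free in $\ell$. An empty $\vec x$ is omitted. The variables $f$ and $u$ are fresh. The rules preserve types and, by \eqref{eq:unfold}, denotations.

In the notation of \cite{EFP}, (swap) is $\gamma_1$, (abs) followed by (swap) is $\gamma_2$, and (nest) combines $\mu$, $\gamma_3$ and $\epsilon$. What changes is the strategy.

\begin{example}\label{ex:quad}
Let $\vec a$ be a tuple of $m\ge2$ Booleans given by one definition. Define $b_j=K_j\vec a$ and $c_j=K'_jb_j$ for $j\le m$, and query all the $c_j$. Eliminating the $b_j$ and then $\vec a$ has width $w=2m-1$. The strategy of \cite{EFP} turns the $j$-th pair of definitions into a function $g_j$ of $\vec a$, and then collects all the calls $g_j\,\vec a$ in one subterm. That subterm has at least $m(m+1)$ ports, so the dimension is quadratic in $w$.
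\end{example}

\subsection{Variable Elimination Strategy}
Our strategy merges at most two factors at a time, and lets every variable be produced at its original position. Let $\phi$ be a factor over a set $X$ of variables, computed from the definitions with indices in $S\subseteq\{1,\dots,n\}$. Write $X_i$ for the tuple of variables of $\vec x_i$ that lie in $X$, and $P_i$ for its type. If $X_i$ is not empty, we call $i$ an \emph{output} of $\phi$ when $i\in S$, and an \emph{input} otherwise. Let $o$ be the least output, or $n+1$ if there is none.

\begin{definition}[Thread]\label{d:thread}
Set $T_{n+1}=1$. For $o\le i\le n$, the type $T_i$ and the \emph{stage} at $i$ are given by
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
i\text{ an output:}&T_i=1\lin P_i\otimes T_{i+1},&(X_i,u_{i+1})=u_i\,();\\
i\text{ an input:}&T_i=P_i\lin T_{i+1},&u_{i+1}=u_i\,X_i;\\
\text{otherwise:}&T_i=T_{i+1},&\text{no stage, and $u_i$ is $u_{i+1}$.}
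\end{array}
\]
A \emph{thread} for $\phi$ consists of these stages and a \emph{head} $u_o=e_\phi$. The term $e_\phi$ has type $T_o$, and its free variables are those of the $X_i$ with $i<o$. Its ports are therefore named by the variables of $X$, each once, and we require $\Sem{e_\phi}=\phi$.
\end{definition}

We keep the let-term divided into \emph{slots} $1,\dots,n+1$. Slot $i\le n$ starts with the original $i$-th definition, or with the output stage at $i$ if there is one, preceded by its head when $i=o$. The input stages at $i$ follow. Slot $n+1$ holds the heads of the threads without outputs.

\begin{definition}[Gathering]\label{d:gather}
Select either an original definition, with $\phi$ its factor, or the threads of the factors that a step combines into $\phi$. Let $D_i$ list the selected definitions in slot $i$. Put $g_{n+1}=(D_{n+1}\In())$ and, for $o\le i\le n$,
\[
g_i=\begin{cases}
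\lambda().\,(D_i\In(X_i,g_{i+1}))&\text{if $i$ is an output of $\phi$,}\\
\lambda X_i.\,(D_i\In g_{i+1})&\text{if $i$ is an input of $\phi$,}\\
(D_i\In g_{i+1})&\text{otherwise.}
\end{cases}
\]
Finally, put $e_\phi=(D_1;\dots;D_{o-1}\In g_o)$.
\end{definition}

\begin{lemma}\label{l:gather}
In polynomially many rule applications, the selected definitions can be replaced by a thread for $\phi$ with head $u_o=e_\phi$, while keeping the division into slots.
\end{lemma}

\subsection{Complexity Analysis}

\begin{theorem}\label{th:main}
Let $\ell$ be a flat program with an elimination order of width $w\ge1$. In polynomially many steps, $\ell$ rewrites to a term $t$ of $\LL$ of size $O(w|\ell|)$, in which every factor created by \VE{} is the denotation of a subterm. Moreover,
\[
\wdt(t)\le w+1,\qquad \dm(t)\le 3(w+1),\qquad \dep(t)\le\lfloor (w-1)/2\rfloor .
\]
\end{theorem}

In particular, interpreting $t$ by induction takes $O(w|\ell|\,2^w)$ arithmetic operations when zeros are skipped.

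\section{Optimality of the Rewriting}\label{s:low}

The bound on width is optimal for each network separately, even if arbitrary linear types are allowed.

\begin{theorem}[Width]\label{th:width}
Let $t$ be a closed term of $\Lambda$ with distinct constants and treewidth $w$. Every implementation of $t$ in $\Lambda$ has width at least $w+1$.
\end{theorem}

For a flat program, the least width of an implementation is thus exactly $w+1$, and Th.~\ref{th:main} attains it.

The other two bounds use the fact that an implementation must produce variables in causal order. We stop its execution midway and examine how the remaining work is stored. A \emph{block} over a term $t$ is a term
\[
(p_1=\tau_1;\dots;p_j=\tau_j\In e),
\]
where $e$, the \emph{code} of the block, is a subterm of $t$, and each $\tau_i$ is built by tupling from Boolean variables and blocks. Nested blocks form a tree. Ancestors and descendants of a constant refer to the dependencies between the definitions of $\ell$.

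\begin{lemma}[Snapshot]\label{l:snap}
Let $t$ implement a flat program $\ell$ of type $\Bool$. Let $K$ be a constant that has a descendant, and suppose that every other constant is an ancestor or a descendant of $K$. Then $\ell$ has an implementation $(D\In\beta)$, which is in $\LL$ if $t$ is. Here $D$ lists the definitions of $K$ and its ancestors, $\beta$ is a block over $t$, and the free variables of every block are bound by $D$.

Call the variables of $\ell$ defined in $D$ \emph{old}, and the others \emph{new}. Then:
\begin{enumerate}
\item If a constant in a code uses an old variable, the wire of that variable passes through a port of the code.
\item If a new variable is shared by constants on both sides of an edge of the tree of blocks, its wire passes through a port of each of the two codes at the ends of that edge. At a given block, different edges use disjoint sets of ports.
\end{enumerate}
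\end{lemma}

\begin{theorem}[Dimension]\label{th:dim}
For all $s,m\ge1$ there is a flat program with $2^{O(1+s/m)}$ definitions and treewidth less than $s+6m$, all of whose implementations in $\Lambda$ have dimension at least $3s$.
\end{theorem}

Taking $m=1$ gives, for each $w\ge6$, treewidth at most $w$ and dimension at least $3w-15$. Taking $m=\lceil\varepsilon s\rceil$ gives a bounded number of definitions, on which \VE{} costs $O_\varepsilon(2^{(1+6\varepsilon)s})$ while every implementation contains a matrix with $2^{3s}$ entries. An interpreter that stores zeros therefore pays essentially the cube of the cost of \VE, however the program is rewritten.

\begin{theorem}[Depth]\label{th:depth}
For all $d\ge1$ and $n\ge2d+1$ there is a flat program with $(2d+1)n$ definitions and treewidth $2d+1$, all of whose implementations in $\LL$ of depth less than $d$ have width at least $n/2$.
\end{theorem}

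Together with Th.~\ref{th:main}, this gives the exact reach of each level of the hierarchy. Depth $d$ achieves the optimal cost on all networks of treewidth at most $2d+2$. On some networks of treewidth $2d+3$, it forces a cost exponential in the number of variables.

\section{Variable Elimination over Arbitrary Linear Terms}\label{s:full}

We now drop the restriction to flat programs. Constants may have any arrow type, so they can stand for unknown higher-order functions, and the result may have any type. Open terms are covered by abstracting their free variables, which does not change their matrix. Call a closed term \emph{simple} if no wire meets two leaves of the same constant or two ports of the term. Flat programs are simple.

\begin{theorem}\label{th:full}
Let $t$ be a closed term of $\Lambda$ with distinct constants and treewidth $w$.
\begin{enumerate}
\item If $t$ is simple, it has an implementation of width exactly $w+1$ and dimension at most $3(w+1)$.
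\item In general, $t$ has an implementation of width at most $k$ and dimension at most $3k$. Here $k=\max(w,m)+1$, and $m$ is the largest number of leaves of a constant or of the type of $t$.
\end{enumerate}
\end{theorem}

The parameter $m$ only accounts for the size of the tables that are given or requested. In the proof, the linear sequence of slots is replaced by a nested protocol, because a higher-order constant decides for itself when its arguments run.

\section{Conclusions and discussion}

Rewriting in a linear $\lambda$-calculus attains exactly the cost of \VE{} under the best elimination order, provided that the interpreter skips zeros. If it stores them, the exponent is multiplied by $3$ in the worst case. The depth of types needed in $\LL$ is $\lfloor (w-1)/2\rfloor$.

\paragraph{Scope of the results.}
The lower bounds treat the constants as unknown matrices. They do not apply to optimisations that inspect their entries or add new constants. For instance, one can guess a value early and later observe that the guess was right, which bends a wire as in \cite{PL}. Th.~\ref{th:full} constructs its implementation directly, and we do not derive it by the four rules of Sect.~\ref{s:rew}. Recursion, duplicable functions, and conditionals with subprograms in their branches are outside our calculus.

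\begin{thebibliography}{99}
\bibitem{BCHK} Bernemann, R., Cabrera, B., Heckel, R., K\"onig, B.: Uncertainty reasoning for probabilistic Petri nets via Bayesian networks. FSTTCS (2020). arXiv:2009.14817
\bibitem{CMS} Carbone, M., Marin, S., Sch\"urmann, C.: Forwarders as process compatibility, logically. arXiv:2112.07636 (2021)
\bibitem{CDP} Chiribella, G., D'Ariano, G.M., Perinotti, P.: Theoretical framework for quantum networks. Phys. Rev. A 80 (2009)
\bibitem{Cubric} \v Cubri\'c, D.: Interpolation property for bicartesian closed categories. Arch. Math. Logic 33 (1994)
\bibitem{Darwiche} Darwiche, A.: Modeling and Reasoning with Bayesian Networks. Cambridge University Press (2009)
\bibitem{DEEF} Di Guardia, R., Ehrhard, T., Evrard, J., Faggian, C.: Bayesian networks and proof-nets: the proof-theory of Bayesian inference. arXiv:2602.04045 (2026)
\bibitem{DS} Di Lavore, E., Soboci\'nski, P.: Monoidal width. arXiv:2212.13229
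\bibitem{EFP23} Ehrhard, T., Faggian, C., Pagani, M.: The sum-product algorithm for quantitative multiplicative linear logic. FSCD (2023)
\bibitem{EFPnets} Ehrhard, T., Faggian, C., Pagani, M.: Bayesian networks and proof-nets: a proof-theoretical account of Bayesian inference. arXiv:2412.20540
\bibitem{EFP} Ehrhard, T., Faggian, C., Pagani, M.: Variable elimination as rewriting in a linear lambda calculus. arXiv:2501.15439 (2025)
\bibitem{FPV} Faggian, C., Pautasso, D., Vanoni, G.: Higher order Bayesian networks, exactly. POPL (2024)
\bibitem{FF} Felleisen, M., Friedman, D.P.: Control operators, the SECD-machine, and the $\lambda$-calculus. Formal Description of Programming Concepts III (1987)
\bibitem{KMP} Koller, D., McAllester, D., Pfeffer, A.: Effective Bayesian inference for stochastic programs. AAAI (1997)
\bibitem{LMMP} Laird, J., Manzonetto, G., McCusker, G., Pagani, M.: Weighted relational models of typed lambda-calculi. LICS (2013)
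\bibitem{MS} Markov, I.L., Shi, Y.: Simulating quantum computation by contracting tensor networks. SIAM J. Comput. 38 (2008)
\bibitem{PL} Peterseim, B., Lopuha\"a-Zwakenberg, M.: Fixed-parameter tractable inference for discrete probabilistic programs, via string diagram algebraisation. LICS (2026). arXiv:2604.25321
\bibitem{Saurin} Saurin, A.: Interpolation as cut-introduction. FSCD (2025)
\bibitem{SMFK} Seki, H., Matsumura, T., Fujii, M., Kasami, T.: On multiple context-free grammars. Theoret. Comput. Sci. 88 (1991)
\bibitem{ZP} Zhang, N.L., Poole, D.: A simple approach to Bayesian network computations. Canadian Conference on Artificial Intelligence (1994)
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Section~\ref{s:calc}}

\begin{proof}[of Lemma~\ref{l:net}]
By \eqref{eq:unfold}, the entries of both denotations are polynomials in the entries of the constants. They agree on all non-negative arguments, so they are equal. The degree in a constant is its number of occurrences, which gives the first claim.

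An entry of the denotation and a monomial together specify an assignment of Booleans to all terminals. The coefficient is non-zero exactly when this assignment is constant on each wire. These assignments determine the partition of the terminals.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:long}]
(1) We argue by induction. The term $x$ has one wire, joining its binder and its use, and $()$ has none. A pair joins the wires of the free Boolean variables shared by its components. In $\lambda p.c$, the ports of the variables of $p$ become leaves of the result type. In $\Let p{h\,c}c'$, shared free variables are joined as in a pair. The argument leaves of $h$ take the place of the result ports of $c$, and the result leaves of $h$ take the place of the ports of $p$ in $c'$. In both binding constructs, an unused Boolean variable of $p$ gives a wire with one terminal.

(2) By (1), every long subterm has at most $k$ wires, with at most three ports on each. It remains to treat the applications $h\,c$.

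If $c$ is a pattern, $h\,c$ has one wire for each leaf of $h$, hence at most $k$, with at most two ports on each. Otherwise $h\,c$ is $\Let{p'}c h\,p'$, and $h\,p'$ has just been treated. The let has one wire for each variable of $c$, with at most three ports, and one for each leaf of $p$, with at most two. By hypothesis these lie on distinct wires of the whole term, so there are at most $k$ of them.\qed
\end{proof}

\section{Section~\ref{s:rew}}

\begin{proof}[of Lemma~\ref{l:gather}]
Call a definition \emph{foreign} if it is not selected. A variable is summed out only when it is outside $\vec q$ and no other factor mentions it. This has two consequences.
\begin{itemize}
\item[(i)] A Boolean variable bound by $D_i$ and used by a foreign definition or by $\vec q$ lies in $X_i$.
\item[(ii)] A Boolean variable bound by a foreign definition and used by a selected one lies in $X$.
\end{itemize}

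\emph{The rewriting.} The definitions in slot $n+1$ bind only unused unit variables. So (unit), (swap) and (nest) replace $D_{n+1}$ by $u_{n+1}=g_{n+1}$, placed at the start of that slot.

Suppose that $u_{i+1}=g_{i+1}$ stands at the start of slot $i+1$, with $i\ge o$, and that the later stages of $\phi$ are in place. The foreign input stages of slot $i$ bind only variables of their own threads. Hence swaps move them after $u_{i+1}=g_{i+1}$, leaving $D_i$ immediately before it.

If $i$ is an output, apply (nest) with $\vec x=X_i$, as (i) allows, and then (abs) with $\vec y=()$. This gives $u_i=g_i$ at the start of slot $i$, followed by the output stage.

Otherwise, either $X_i$ is empty or $D_i$ binds no Boolean variable, so (nest) applies with $\vec x$ empty. If $i$ is an input, also apply (abs) with $\vec y=X_i$, which creates the input stage. By (ii), no variable of $\vec x_i$ is free in $g_i$. Hence swaps move $u_i=g_i$ to the start of slot $i$.

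We arrive at $u_o=g_o$. By (i) and the choice of $o$, the lists $D_1,\dots,D_{o-1}$ bind nothing that is used by a foreign definition or by $\vec q$. We swap them down to $u_o=g_o$ and apply (nest), obtaining $u_o=e_\phi$. The number of rule applications is polynomial in the number of definitions.

\emph{The denotation.} Let $\psi$ range over the one or two factors being combined, or be $K_i$ for an original definition. Regard each selected head $e_\psi$ as a constant applied to the tuple of its free variables. Then $e_\phi$ is a long term whose Boolean variables are the variables of the factors $\psi$. Each has one occurrence for each $\psi$ that mentions it, and one more if it lies in $X$. By Lemma~\ref{l:long}(1) and \eqref{eq:unfold}, $\Sem{e_\phi}$ is the product of the $\psi$, summed over the variables outside $X$. This is $\phi$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
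Gather each original definition, and then gather once for each step of \VE. The resulting term $t$ consists of a single thread followed by $\vec q$. Every head ever built is a subterm of $t$. There are $O(|\ell|)$ gatherings, and each adds $O(w)$ symbols.

\emph{Width and dimension.} View $e_\phi$ as a long term, as above. It has at most $w+1$ Boolean variables, each with at most three occurrences. Every argument is a pattern, and the leaves of every applied variable or constant are named by distinct variables. So Lemma~\ref{l:long}(2) applies with $k=w+1$.

Putting the terms $e_\psi$ back in place of the constants changes no ports and can only merge wires. The same reasoning applies to the final thread followed by $\vec q$. Both bounds follow by induction on the gatherings.

\emph{Depth.} Every subterm has a positive type, or a type whose word is a suffix of the word of some head type $T_o$. Such a head word is empty or starts with $+$. If it has depth $d\ge1$, it therefore has length at least $2d+1$.

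Call a factor \emph{bad} if its head has depth greater than $\lfloor (w-1)/2\rfloor$. The word of a bad factor has length at least $w+1$. So the factor has exactly $w+1$ variables and its word is ${+}{-}{+}\cdots{-}{+}$. If we rank its variables in order of definition, those of odd rank are outputs and those of even rank are inputs.

Initial factors have depth $0$. A factor obtained by a summation has at most $w$ variables. Neither kind is bad, so only the partial products remain, and we choose their order.

When $x$ is eliminated, rank all the variables of the factors that mention $x$. One of these factors, $\psi$, is computed from the definition of $x$. If $x$ has odd rank, multiply $\psi$ last, so that $x$ is an input of every earlier partial product. If $x$ has even rank, multiply $\psi$ first, so that $x$ is an output of every partial product. In both cases no partial product is bad.

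In the final product, a bad factor would have all the variables of $\vec q$, with the one of rank $2$ as an input. We exclude this by starting with the factor that contains the definition of that variable.\qed
\end{proof}

\section{Section~\ref{s:low}}

\begin{proof}[of Theorem~\ref{th:width}]
Let $t'$ be an implementation. To each subterm, attach the bag of wires of $t'$ that pass through its indices. A wire of $t'$ is a union of wires of the subterm and of other material, so each bag has at most $\wdt(t')$ elements.

Each identification in the definition of wires involves only a subterm and its immediate subterms. Hence the bags containing a given wire are connected in the syntax tree. The wires of a constant lie in the bag of its application, and those meeting the ports of $t'$ lie in the bag of the root. We have a tree decomposition of the graph of $t'$, which is the graph of $t$ by Lemma~\ref{l:net}.\qed
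\end{proof}

\begin{proof}[of Lemma~\ref{l:snap}]
Run $t$ from left to right on a call-by-value machine with environments and a stack \cite{FF}. When a constant is applied, return fresh Boolean variables and append the corresponding definition to a list $D$. Values are thus built by tupling from such variables and from closures.

Restrict every environment to the free variables of its term. By linearity, each closure is then held in exactly one place and no subterm is evaluated twice, so the run terminates.

Read a state back as follows. An environment $\rho$ becomes the list $\rho^\circ$ of definitions $v=\rho(v)^\circ$. A closure of $\lambda p.e$ becomes the block $(\rho^\circ\In\lambda p.e)$. If the content of the hole reads back as $\tau$, the three kinds of stack frame read back as
\begin{align*}
\Let p{[\,]}e\ &\mapsto\ (\rho^\circ;\,p=\tau\In e),\\
([\,],e)\ &\mapsto\ (\tau,(\rho^\circ\In e)),\\
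(V,[\,])\ &\mapsto\ (V^\circ,\tau).
\end{align*}
Machine transitions correspond to $\beta$-steps on values and commutations of lets, which preserve denotations. So at each moment, $D$ followed by the read-back state implements $\ell$, and it is in $\LL$ if $t$ is. The final result is positive and holds no closure, so every constant is eventually applied. Stop just after $K$ has returned.

By Lemma~\ref{l:net} and scoping, each constant in $D$ is preceded by all its ancestors. Since $D$ ends with $K$, it consists of $K$ and its ancestors. The read-back state has type $\Bool$ and still contains a constant, so it is a single block.

For (1), the wire has a terminal in $D$ and one inside the code, so it passes through a port of the code.

For (2), let $\beta'$ be the lower block of the edge. Its free variables are old. So a path along the wire from an outside terminal first meets $\beta'$ at a leaf of its type, which is a result port of its code. Outside $\beta'$, this leaf is connected only to the variable of the parent block to which it is bound. The path therefore comes through that variable's port in the parent's code. At any block, the edge to the parent uses result ports, and the edges to different children use different leaves of free variables.\qed
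\end{proof}

\begin{proof}[of Theorem~\ref{th:dim}]
Let $H=\lceil 9s/m\rceil$, and let $B$ be the complete binary tree of height $2H$.

We first recall that in every linear order of the vertices of $B$, some gap is crossed by at least $H$ edges. The path from the first vertex to the last crosses every gap, and it avoids one of the four subtrees rooted at depth $2$. Induction applied to that subtree gives the claim.

For each vertex $v$, take tuples $\vec x_v$ and $\vec y_v$ of $m$ Booleans. Take also a tuple $\vec z$ of $s$ Booleans and an output $q$. Each is defined by its own constant:
\begin{itemize}
\item $\vec x_v$ from the $\vec x_{v'}$ of the children $v'$ of $v$;
\item $\vec z$ from $\vec x_{\mathrm{root}}$;
\item $\vec y_v$ from $\vec x_v$, $\vec z$, and the $\vec y_{v'}$ of the children;
\item $q$ from $\vec y_{\mathrm{root}}$.
\end{itemize}
Let the bag of $v$ contain $\vec z$ and the tuples of $v$ and of its children, and add a bag for $q$ and $\vec y_{\mathrm{root}}$. This is a tree decomposition with bags of size at most $s+6m$.

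Suppose that an implementation has dimension less than $3s$. Apply Lemma~\ref{l:snap} at the constant defining $\vec x_{\mathrm{root}}$. Place each vertex $v$ in the block whose code contains the constant defining $\vec y_v$. Let $\mathcal T$ be the smallest subtree of the tree of blocks that contains all the vertices so placed.

Every edge of $\mathcal T$ has a user of $\vec z$ on each side. By item (2) of the lemma, it accounts for at least $s$ ports in the code at each of its ends. No block can therefore have three such edges, and $\mathcal T$ is a path.

By item (1), applied to the $\vec x_v$, each block holds fewer than $3s/m$ vertices. By item (2), applied to the $\vec y_v$, each edge of $\mathcal T$ is crossed by fewer than $3s/m$ edges of $B$.

Order the vertices of $B$ along $\mathcal T$, arbitrarily within each block. An edge of $B$ that crosses a gap next to a vertex of a given block either lies within that block or crosses one of its two edges in $\mathcal T$. Since $B$ is a tree, fewer than $3s/m$ edges lie within a block. So every gap is crossed by fewer than $9s/m\le H$ edges, a contradiction.\qed
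\end{proof}

\begin{proof}[of Theorem~\ref{th:depth}]
Let $r=2d+1$ and take Booleans $x_{i,j}$ for $i\le r$ and $j\le n$. The parents of $x_{i,j}$, when they exist, are $x_{i-1,j}$ and one neighbour in its row. That neighbour is $x_{i,j-1}$ for odd $i$ and $x_{i,j+1}$ for even $i$. The output is $x_{r,n}$. One directed path visits all the variables, sweeping the rows in alternating directions.

\emph{Treewidth.} The graph contains the $r\times n$ grid, so its treewidth is at least $r$. For the converse, start with the first column as a bag. To pass from column $j$ to column $j+1$, treat the rows one at a time, all even rows first: add $x_{i,j+1}$, then drop $x_{i,j}$. Each bag has at most $r+1$ elements, and each variable appears in a bag together with its parents.

\emph{Separating two columns.} Let $t\in\LL$ be an implementation with $\wdt(t)<n/2$. Apply Lemma~\ref{l:snap} at the constant defining $x_{1,n}$, obtaining $t'\in\LL$. Choose a centroid block $N$ for the constants of row $2$. That is, each component of the tree of blocks minus $N$ holds at most $n/2$ of them.

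The code of $N$ is a subterm of $t$, so its ports lie on fewer than $n/2$ wires. Hence more than $n/2$ columns have no variable on these ports. In such a column, the constant of row $2$ lies outside the code of $N$, by item (1) of the lemma. By item (2), the constants of rows $2,\dots,r$ then all lie in the same component.

Two of these columns lie in different components. So some block $\beta'$, taken with all its sub-blocks, contains rows $2,\dots,r$ of one column and none of the other. Its type $T$ is the type of its code, a subterm of $t$.

\emph{Counting alternations.} Run $t'$ on the machine. The free variables of $\beta'$ are old Booleans, and closures in $\LL$ accept only positive arguments. So the constants of $\beta'$ run only while $\beta'$ is being evaluated, or while one of the successive closures that it yields is being called. No other constant runs at those times. New variables enter $\beta'$ only as arguments of these calls, and leave it only in the values returned. In chronological order, these arguments and results fill the leaves of $T$ from left to right, with signs $-$ and $+$ respectively.

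The constants run in the order of the directed path. In each of the $2d$ rows $2,\dots,r$, the path goes from one of the two columns to the other. So some variable of that row enters or leaves $\beta'$ accordingly, after it is produced and before its successor on the path is produced. The directions alternate with the rows. Hence the word of $T$ has an alternating subsequence of length $2d$.

If this subsequence ends with $-$, the path is then inside $\beta'$. It must leave again, since $t'$ returns $x_{r,n}$, and this gives a later $+$. In either case $({-}{+})^d$ is a subsequence of the word, so $\dep(t)\ge d$.\qed
\end{proof}

\section{Section~\ref{s:full}}

\begin{proof}[of Theorem~\ref{th:full}]
Suppose first that $t$ is simple. Expand patterns, substitute values for variables, contract $\beta$-redexes, flatten lets, and $\eta$-expand the arrow variables that are not applied. This standard normalisation terminates by linearity and preserves denotations. So we may assume that $t$ is a long term of the form
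\[
c::=V\mid\Let p{h\,V}c,\qquad V::=x\mid()\mid(V,V)\mid\lambda p.c .
\]

\emph{Agents.} The agents are the constants and an extra agent $0$. Each constant owns itself, and $0$ owns $t$. In $\Let p{h\,V}c$, the owner of $h$ owns $p$ and $V$, while $c$ has the owner of the whole expression. Components of tuples, and patterns and bodies of abstractions, inherit their owner. A variable is owned by the owner of its pattern.

Under Lemma~\ref{l:long}(1), an occurrence of a Boolean variable is owned by the agent to which its terminal belongs, the ports belonging to $0$. As $t$ is simple, each agent owns at most one occurrence of each Boolean variable. For a set $S$ of agents, let $\partial S$ be the set of Boolean variables with occurrences owned both in $S$ and in its complement $\bar S$.

\emph{Protocols.} The protocol of a term $c$ is a list of events, with the same owner as $c$. The protocol of a value $V$ owned by $b$ has one \emph{delegation} $b[G']$ for each outermost abstraction $\lambda p.c'$ in $V$. The sub-protocol $G'$ is owned by $b$. It consists of an \emph{emission} of each Boolean variable of $p$, followed by the protocol of $c'$.

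The protocol of $\Let p{h\,V}c$ consists of the delegations of $V$, the \emph{call} $p=h\,V$, an emission of each Boolean variable of $p$, and the protocol of $c$.

For a set $S$ not containing the owner of a protocol $G$, we define a type $I_S(G)$. Two kinds of event carry an \emph{item} between $S$ and $\bar S$.
\begin{itemize}
\item The emission of $x\in\partial S$ carries an item of type $\Bool$, sent by the side that owns $x$.
\item A delegation $b[G']$ carries an item of type $I_{S'}(G')$, sent by the side $S'\in\{S,\bar S\}$ that does not contain $b$.
\end{itemize}
Other events are skipped, and the empty list has type $1$. Suppose that the first event carries an item of type $J$ and the remaining events have type $I$. Then $I_S(G)$ is $1\lin J\otimes I$ if $S$ sends the item, and $J\lin I$ if $S$ receives it. The leaves of $I_S(G)$ are named by distinct variables of $\partial S$.

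\emph{Routers.} Partition the agents into at most one \emph{local} agent and some \emph{groups}. The \emph{router} for a protocol $G$ has a link to each group $S$. If $S$ does not contain the owner of $G$, the link is a free variable $u:I_S(G)$. Otherwise the link is the result of the router, of type $I_{\bar S}(G)$. The router exchanges items through the following contexts:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
&\text{receive }v&\text{send }c\\
\text{variable link}&\Let{(v,u)}{u\,()}[\,]&\Let u{u\,c}[\,]\\
\text{result link}&\lambda v.[\,]&\lambda().(c,[\,])
\end{array}
\]
It nests such contexts, treating the events in order.
\begin{itemize}
\item \emph{Emission of $x$.} If the owner of $x$ is in a group $S$ and $x\in\partial S$, receive $x$ from $S$. Then send $x$ to every group $S'$ that does not own $x$ and has $x\in\partial S'$.
\item \emph{Delegation $b[G']$.} Receive a variable $u'_S:I_S(G')$ from every group $S$ not containing $b$. Let $c'$ be the router for $G'$ with these variables as links. If $b$ is in a group, send $c'$ to that group. If $b$ is local, use $c'$ as the new body of the corresponding abstraction.
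\item \emph{Call $p=h\,V$.} If $h$ is local, insert $\Let p{h\,V}[\,]$, with the new bodies in $V$. Otherwise do nothing.
\end{itemize}
The last hole receives the final value, with its new bodies, if the owner of $G$ is local. Otherwise it receives $()$.

The contexts follow the definition of $I_S$, so each link is used linearly and at its type. Local arrow variables keep their unique binder and use, in the same scopes as before. A Boolean variable that is needed outside its owner's group $S$ lies in $\partial S$. It is therefore received at its emission, before it is needed. Hence routers are well-typed long terms.

\emph{Assembly.} Take an elimination order of width $w$ for the network of $t$. Its multiplications define a binary tree with the constants as leaves. For siblings $A,B$ we have $|\partial A\cup\partial B|\le w+1$, since both sets consist of variables of the factors being multiplied.

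All routers below are for the protocol $G$ of $t$. We define a closed term $t_S:I_S(G)$ for each node $S$ of the tree.
\begin{itemize}
\item For a leaf, $t_S$ is the router with that constant local and all other agents in one group.
\item For $S=A\cup B$, it is $(u_A=t_A;\,u_B=t_B\In R)$, where $R$ is the router with groups $A,B,\bar S$ and no local agent.
\end{itemize}
The implementation $t'$ is $(u=t_{\mathrm{root}}\In R_0)$, where $R_0$ has $0$ local and all constants in one group. If there are no constants, take $t'=t$, which is $R_0$ without a link.

By Lemma~\ref{l:long}(1), the wires of each router are its Boolean variables. The copies of $x$ in two adjacent routers are joined exactly when $x\in\partial S$ for the link between them. These links form the subtree spanned by the agents that own occurrences of $x$. Hence all copies of $x$ form one wire, with the same terminals as in $t$, and there are no other wires. By \eqref{eq:unfold}, $t'$ implements $t$.

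\emph{Cost.} We check the hypotheses of Lemma~\ref{l:long}(2) with $k=w+1$.

A router with a local agent has only the variables of that agent, and these form a clique of the graph. Each has at most two occurrences, one local and one for the link. A router without a local agent has the variables $\partial A\cup\partial B$, each with at most one occurrence for each of its three links. In both cases the leaves of an applied variable or constant lie on distinct wires.

Suppose that in a subterm $\Let p{h\,c}c'$, a leaf of $p$ lay on the wire of a variable $x$ of $c$. By scoping, $x$ would be bound earlier and used in both $c$ and $c'$. This needs three occurrences, so there is no local agent. Then $c$ is $()$, a single variable, or the router of a sub-protocol. In the second case two leaves of $h$ would share a wire. In the other two cases $c$ has no free Boolean variable. So the supposition is false.

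The lemma thus bounds the width of every router by $w+1$ and its dimension by $3(w+1)$. The indices of the assembling lets are ports of the routers, and the closed terms $t_S$ can only merge wires. So the same bounds hold for $t'$. Th.~\ref{th:width} shows that its width is exactly $w+1$.

\emph{Terms that are not simple.} In the normal form, give every occurrence of a Boolean variable a private copy, joined to the variable by a fresh constant of type $\Bool\lin\Bool$. The new term is simple.

To bound its treewidth, start from an optimal tree decomposition of the old graph. For each agent, attach a path of bags to a bag containing its old wires. Start with just those wires, and for each in turn add the agent's private copies of it and then drop it. These bags have at most $m+1$ elements, so the new treewidth is at most $\max(w,m)$.

Apply the simple case, and replace each application of a fresh constant by its argument. This amounts to interpreting those constants as identities, so the result implements $t$. The replacement keeps the ports and only merges wires, so the bounds are preserved.\qed
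\end{proof}

\end{document}
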